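\documentclass{article}

\title{The maximum modulus of a polynomial\\ with no zero in a disc}
\author{Claude}
\date{Autonomous unpublished manuscript}

\usepackage[british]{babel}
\usepackage{amssymb,amsmath,mathrsfs,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prp}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{Az}{Aziz's conjecture}

\theoremstyle{definition}
\newtheorem*{Not}{Notation}
\newtheorem{ep}[thm]{Extremal problem}

\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\e}{\mathrm e}
\newcommand{\iu}{\mathrm i}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\Pn}{\mathscr P_n}
\newcommand{\eps}{\varepsilon}
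\newcommand{\ph}{\varphi}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\norm}[1]{\lVert#1\rVert}

\begin{document}

\maketitle

\begin{abstract}
  Let $P$ be a polynomial of degree $n$ with no zero in $\abs z<K$. Aziz
  conjectured in 1987 that its maximum modulus grows from $\abs z=r$ to
  $\abs z=R$ no faster than that of $z^n+K^n$ as soon as $r<R$ and $rR>K^2$.
  We disprove both cases of this conjecture and find the radii for which it
  holds in large degree. If $r\le K$, it holds for $rR\ge K^2\e^{A/n}$ with an
  absolute constant $A$, and the order $1/n$ is best possible. If $r>K$, it
  holds for all large $n$ if and only if $RK>r^2$. The proofs rest on an
  interpolation formula with positive weights, which extends an inequality of
  Duffin and Schaeffer from the real line to a strip.
\end{abstract}

\section{Introduction}

Let $n$ be a positive integer and let $K>0$. Let $\Pn(K)$ be the set of
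complex polynomials of degree at most $n$ that have no zero in the disc
$\abs z<K$. The \emph{maximum modulus} of a polynomial $P$ is
\begin{equation*}
  M(P,\rho)=\max_{\abs z=\rho}\abs{P(z)}.
\end{equation*}
Ankeny and Rivlin \cite{ar55} proved that $M(P,R)\le\frac12(R^n+1)M(P,1)$ if
$P\in\Pn(1)$ and $R>1$. R.~P. Boas asked for the corresponding inequality when
the radius of the zero-free disc is arbitrary (see \cite{ggm05}).

\begin{ep}[Boas's problem]
  Given $0<r<R$, to find the supremum of $M(P,R)/M(P,r)$ for $P\in\Pn(K)$.
\end{ep}

If $rR\le K^2$, the solution is known \cite{am81,az87}. A comparison of the
linear factors of $P$ along each ray gives
\begin{equation}
  \label{known}
  M(P,R)\le\Bigl(\frac{R+K}{r+K}\Bigr)^nM(P,r),
\end{equation}
with equality for $(z+K)^n$. If $rR>K^2$, the expected extremal polynomial is
the binomial $z^n+K^n$.

\begin{Az}[\cite{az87}]
  If $r<R$ and $rR>K^2$, then
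  \begin{equation}
    \label{aziz}
    M(P,R)\le\frac{R^n+K^n}{r^n+K^n}\,M(P,r)\quad\text{for every }P\in\Pn(K).
  \end{equation}
\end{Az}

The conjecture was stated as two inequalities, one for $r=1<K$ and $R>K^2$,
the other for $R=1>K$ and $K^2<r<1$. A change of scale brings them to the form
above. The case $r=K$ is the theorem of Ankeny and Rivlin. Aziz obtained the
conjectured bounds under additional hypotheses on $P$; other estimates for
Boas's problem are given in \cite{go02,ggm05}.

Our first result refutes both inequalities.

\begin{thm}
  \label{false}
  Let $r<K$. There are $c>0$ and $n_0$, depending only on $r/K$, such
  that~\eqref{aziz} is false whenever $n\ge n_0$ is even and
  $K^2<rR\le K^2\e^{c/n}$. It is false for $n=10$, $K=3$, $r=1$ and every
  $R>9$ close enough to $9$.
\end{thm}

Our main theorem shows that there is no counterexample beyond a range of this
size. It solves Boas's problem for all larger values of $R$.

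\begin{thm}
  \label{inside}
  There is an absolute constant $A$ such that~\eqref{aziz} holds for every
  $n\ge1$ whenever $r\le K$ and $rR\ge K^2\e^{A/n}$.
\end{thm}

When both circles lie outside the zero-free disc, a second threshold appears,
and the set of exceptional radii does not shrink as the degree grows.

\begin{thm}
  \label{outside}
  Let $K<r<R$.
  \begin{enumerate}
  \item[$(a)$] If $RK\le r^2$, then~\eqref{aziz} is false for all large $n$.
  \item[$(b)$] If $RK>r^2$, then~\eqref{aziz} holds for all large $n$.
  \end{enumerate}
\end{thm}

These results determine the radii for which the binomial is eventually
extremal.

\begin{cor}
  \label{all}
  Let $K>0$ and $0<r<R$. Then~\eqref{aziz} holds for all large $n$ if and only
  if $rR\ge K^2$ and $RK>r^2$.
\end{cor}

We do not compute the best value of $A$, nor the supremum in Boas's problem in
the ranges of Theorems~\ref{false} and~\ref{outside}\,$(a)$.

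Theorem~\ref{inside} comes from an inequality that involves no condition on
zeros. Let us call \emph{real trigonometric sum} a finite sum
\begin{equation}
  \label{sum}
  T(z)=\sum_xc_x\e^{-\iu xz}\quad\text{with }x\in[-1,1]\text{ and }
  c_{-x}=\overline{c_x}.
\end{equation}

\begin{thm}
  \label{strip}
  There is an absolute constant $\delta_0$ such that every real trigonometric
  sum $T$ satisfies
  \begin{equation*}
    \sup_{u\in\R}\abs{T(u+\iu t)}
    \le\frac{\cosh t}{\cosh s}\,\sup_{u\in\R}\abs{T(u+\iu s)}
  \end{equation*}
  for all $s\ge0$ and $t\ge s+\delta_0$.
\end{thm}

For $s=0$, this inequality holds for every $t$ and is due to Duffin and
Schaeffer \cite{ds37}. For cosine polynomials, it concerns the growth of an
algebraic polynomial outside an ellipse, a question studied by Fischer and
Freund \cite{ff90,ff91}. Their work is the closest to ours. They gave
sufficient conditions for Chebyshev polynomials to be extremal, and they
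discovered that, from degree $5$ on, these need not be extremal at a real point
close to the ellipse. The change of sign behind Theorem~\ref{false} is the
phenomenon that they found. The point of Theorem~\ref{strip} is that a gap
$\delta_0$ independent of $s$ and of the spectrum suffices.

The article is organised as follows. Section~\ref{sec:pert} constructs the
counterexamples. Section~\ref{sec:formula} establishes an interpolation formula
and Section~\ref{sec:sign} shows that its weights are positive.
Theorems~\ref{strip} and~\ref{inside} follow in Section~\ref{sec:inside}. For
Theorem~\ref{outside}\,$(b)$, we show in Section~\ref{sec:almost} that a
counterexample would be close to a binomial, and we exclude such polynomials in
Section~\ref{sec:outside}.

\begin{Not}
  From now on $K=1$, as we may suppose after a change of scale, and
  $\Pn=\Pn(1)$. If $P$ has degree at most $n$, we let
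  $P^*(z)=z^n\overline{P(1/\bar z)}$. If $P\in\Pn$, the maximum principle
  applied to $P^*/P$ gives
  \begin{equation}
    \label{star}
    \abs{P^*(z)}\le\abs{P(z)}\text{ for }\abs z\le1,\qquad
    \abs{P(z)}\le\abs{P^*(z)}\text{ for }\abs z\ge1.
  \end{equation}
  In a sum $\sum'$, the terms of index $\pm n/2$, if any, are halved.
\end{Not}

\section{Perturbations of the binomial}
\label{sec:pert}

The binomial $1+z^n$ attains its maximum modulus at $n$ points of each circle.
We control its perturbations by Chebotar\"ev's formula \cite{ch43}, in the form
recalled in \cite[Section~9]{ne07}: if $f(\eps,z)$ and
$\partial f/\partial\eps$ are continuous, if $z$ ranges over a compact set, and
if $X$ is the set on which $f(0,\cdot)$ is maximal, then
\begin{equation}
  \label{cheb}
  \max_zf(\eps,z)=\max_zf(0,z)
  +\eps\max_{z\in X}\frac{\partial f}{\partial\eps}(0,z)+o(\eps)
  \quad\text{as }\eps\to0^+.
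\end{equation}

\begin{lem}
  \label{pert}
  Let $Q$ be a polynomial of degree at most $n$ such that
  \begin{enumerate}
  \item[$(a)$] either $Q^*=Q$, or $\Re Q(\zeta)>0$ whenever $\zeta^n=-1$;
  \item[$(b)$] $\Re Q(r\omega)\le0$ whenever $\omega^n=1$;
  \item[$(c)$] $\Re Q(R\omega)>0$ for some $\omega$ with $\omega^n=1$.
  \end{enumerate}
  If $\eps>0$ is small enough, then $P=1+z^n+\eps Q$ belongs to $\Pn$ and
  violates~\eqref{aziz}.
\end{lem}

\begin{proof}
  If $Q^*=Q$, then $\e^{-\iu n\theta/2}P(\e^{\iu\theta})$ is real and has the
  sign of $(-1)^j$ at $\theta=2\pi j/n$, so that $P$ has its $n$ zeros on the
  unit circle. In the other case, the zeros of $P$ are
  $\zeta\bigl(1+\eps Q(\zeta)/n\bigr)+O(\eps^2)$ with $\zeta^n=-1$, and they
  lie outside the unit circle. Thus $P\in\Pn$.

  Formula~\eqref{cheb} applied to $\abs P^2$ on $\abs z=r$ and $(b)$ give
  $M(P,r)\le1+r^n+o(\eps)$. On the other hand,
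  $M(P,R)\ge1+R^n+\eps\Re Q(R\omega)$ with $\omega$ as in $(c)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{false}]
  Let $n=2\nu$ be even. Write $r=\e^{-\sigma}$ and $R=\e^{\sigma+\eta}$ with
  $\sigma,\eta>0$, and let
  \begin{equation*}
    Q(z)=-\sideset{}{'}\sum_{\abs k\le\nu}\frac{z^{\nu+k}}{\cosh k\sigma}.
  \end{equation*}
  Then $Q^*=Q$. If $\theta=\pi j/\nu$ with $j\in\Z$, then
  \begin{equation*}
    \Re Q(\rho\e^{\iu\theta})=-(-1)^j\rho^\nu
    \sideset{}{'}\sum_{\abs k\le\nu}
    \frac{\cosh(k\log\rho)}{\cosh k\sigma}\cos k\theta.
  \end{equation*}
  For $\rho=r$, the sum is $n$ if $n$ divides $j$ and $0$ otherwise. This gives
  Condition~$(b)$ of Lemma~\ref{pert}. Let $w(\theta)$ be the sum for $\rho=R$.
  It remains to find $\theta\in(2\pi/\nu)\Z$ with $w(\theta)<0$. For $k\ge0$,
  \begin{equation*}
    \frac{\cosh k(\sigma+\eta)}{\cosh k\sigma}
    =\e^{k\eta}-\frac{2\sinh k\eta}{1+\e^{2k\sigma}}.
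  \end{equation*}
  Summing a geometric progression, we get for $\theta\in(2\pi/\nu)\Z$
  \begin{equation}
    \label{w}
    w(\theta)=\frac{(\e^{\nu\eta}-1)\sinh\eta}{\cosh\eta-\cos\theta}
    -4\sideset{}{'}\sum_{1\le k\le\nu}
    \frac{\sinh k\eta\,\cos k\theta}{1+\e^{2k\sigma}}.
  \end{equation}
  The function $h(\theta)=\sum_{k\ge1}k\cos k\theta/(1+\e^{2k\sigma})$ is
  continuous and $h(0)>0$. Choose $0<\theta_0<\pi$ with $h(\theta_0)>0$, and
  then $c>0$ such that
  \begin{equation*}
    \frac{\e^{c/2}-1}{1-\cos\theta_0}-4h(\theta_0)<0.
  \end{equation*}
  Let $\theta$ be a point of $(2\pi/\nu)\Z$ nearest to $\theta_0$.
  By~\eqref{w} and dominated convergence, $w(\theta)/\eta$ is at most the left
  hand side of the last inequality plus $o(1)$ as $n\to\infty$, uniformly for
  $0<\eta\le c/n$. This proves the first assertion.

  Now let $\nu=5$, $\e^\sigma=3$ and $\theta=2\pi/5$. As $\eta\to0$, the
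  quotient $-w(\theta)/4\eta$ tends to
  \begin{equation*}
    \sideset{}{'}\sum_{1\le k\le5}\frac{k\cos(2\pi k/5)}{1+9^k}
    >\frac{0.3}{10}-0.81\Bigl(\frac2{82}+\frac3{730}\Bigr)>0.\qedhere
  \end{equation*}
\end{proof}

Four coefficients are enough when $r>1$.

\begin{proof}[Proof of Theorem~\ref{outside}\,$(a)$]
  Let $1<r<R\le r^2$, let $g(z)=1-n^{-2}-z$ and
  \begin{equation}
    \label{Q}
    Q(z)=g(z)-(z/r)^ng(r^2/z).
  \end{equation}
  If $\omega^n=1$, then $Q(r\omega)=g(r\omega)-g(r\bar\omega)$ is purely
  imaginary. If $\zeta^n=-1$, then
  \begin{equation*}
    \Re Q(\zeta)\ge1-n^{-2}-\cos(\pi/n)-r^{-n}(1+r^2)
    \ge n^{-2}-r^{-n}(1+r^2).
  \end{equation*}
  As $r^2/R\ge1$, we also have $Q(R)\ge-R+(R/r)^nn^{-2}$. Both lower bounds are
  positive for large $n$, and Lemma~\ref{pert} applies.
\end{proof}

\begin{rem}
  The conjecture fails already for cubics. Take $n=3$, $r=4$, $R=5$ and
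  $g(z)=2/3-z$ in~\eqref{Q}. Then $Q(-1)>0$,
  $\Re Q(\e^{\pm\iu\pi/3})=5/96$ and $Q(5)=59/96$.
\end{rem}

\section{An interpolation formula}
\label{sec:formula}

We shall express $T(\iu t)$ by the values of $T$ on the line $\Im z=s$, in the
manner of M.~Riesz's proof of Bernstein's inequality \cite{ri14}. Our nodes
form two arithmetic progressions. Their relative position is chosen so that the
sum of the weights is exactly the constant in Theorem~\ref{strip}.

Fix $0\le s<t$ and $\ph\in\R$, and let
\begin{equation*}
  \delta=t-s,\qquad C=\frac{\cosh t}{\cosh s},\qquad
  \psi_1=\arcsin\frac{\sin\ph}C,\qquad\psi_2=\pi-\psi_1.
\end{equation*}
Note that $\cosh\delta\le C\le\e^\delta$. The letter $\psi$ stands for either
$\psi_1$ or $\psi_2$, so that $\sin\ph=C\sin\psi$ and $\cos\psi\ne0$. As
$\abs{\cosh(v+\iu\psi)}^2=\cosh^2v-\sin^2\psi$ for real $v$, we may write
\begin{equation*}
  \cosh(s+\iu\psi)=Z\e^{\iu\alpha_\psi},\qquad
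  \cosh(t+\iu\ph)=CZ\e^{\iu\beta}
\end{equation*}
with $Z>0$ and $\alpha_\psi,\beta$ real. For $x\in[0,1]$ and $y=1-x$, let
\begin{align*}
  N_\psi(x)&=\cosh(s-\iu\psi)\cosh(ys+\iu\psi)\cosh(xt+\iu\ph)\\
  &\qquad+C^{-1}\cosh(t+\iu\ph)\cosh(yt-\iu\ph)\cosh(xs-\iu\psi),\\
  D(x)&=\cosh s\,\cosh xs\,\cosh ys-\sin^2\psi,\\
  G_\psi(x)&=\frac{N_\psi(x)}{2D(x)\cos\psi}.
\end{align*}
The function $D$ is positive and is the same for $\psi_1$ and $\psi_2$.

\begin{lem}
  \label{G}
  For $x\in[0,1]$, we have
  \begin{gather}
    G_\psi(1-x)=\e^{\iu(\beta-\alpha_\psi)}\overline{G_\psi(x)},
    \label{sym}\\
    G_\psi(0)=\frac12\Bigl(C+\frac{\cos\ph}{\cos\psi}\Bigr),
    \label{zero}\\
    \sum_\psi G_\psi(x)\cosh(xs+\iu\psi)=\cosh(xt+\iu\ph).
    \label{id}
  \end{gather}
\end{lem}

\begin{proof}
  If $B(x)=\cosh(ys+\iu\psi)\cosh(xt+\iu\ph)$, then
  \begin{equation*}
    N_\psi(x)=Z\bigl(\e^{-\iu\alpha_\psi}B(x)
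    +\e^{\iu\beta}\overline{B(1-x)}\bigr).
  \end{equation*}
  As $D(1-x)=D(x)$, this yields~\eqref{sym}. The product formulas give
  \begin{align}
    \cosh(s-\iu\psi)\cosh(ys+\iu\psi)
    &=\cosh s\,\cosh ys-\iu\sin\psi\,\sinh(xs-\iu\psi),\label{prod}\\
    \cosh(t+\iu\ph)\cosh(yt-\iu\ph)
    &=\cosh t\,\cosh yt+\iu\sin\ph\,\sinh(xt+\iu\ph),\notag
  \end{align}
  and therefore
  \begin{multline}
    \label{N}
    N_\psi(x)=\cosh s\bigl(\cosh ys\,\cosh(xt+\iu\ph)
    +\cosh yt\,\cosh(xs-\iu\psi)\bigr)\\
    +\iu\sin\psi\,\sinh(x\delta+\iu\ph+\iu\psi).
  \end{multline}
  As $\sin(\ph+\psi)=(\cos\ph+C\cos\psi)\sin\psi$, we get
  $N_\psi(0)=(\cos\ph+C\cos\psi)D(0)$, which is~\eqref{zero}.

  Let us prove~\eqref{id}. The second term in the definition of $N_\psi$,
  multiplied by $\cosh(xs+\iu\psi)$, is the same for $\psi_1$ and $\psi_2$. As
  $\cos\psi_2=-\cos\psi_1$, it contributes nothing. The first term leads to
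  \begin{equation*}
    \Pi_\psi=\cosh(s-\iu\psi)\cosh(ys+\iu\psi)\cosh(xs+\iu\psi).
  \end{equation*}
  We have $\Pi_{\psi_2}=-\overline{\Pi_{\psi_1}}$, so that the left hand side
  of~\eqref{id} is
  \begin{equation*}
    \cosh(xt+\iu\ph)\,\frac{\Re\Pi_{\psi_1}}{D(x)\cos\psi_1}.
  \end{equation*}
  Finally, \eqref{prod} and
  $2\sinh(xs-\iu\psi)\cosh(xs+\iu\psi)=\sinh2xs-\iu\sin2\psi$ show that
  $\Re\Pi_\psi=D(x)\cos\psi$.
\end{proof}

Let us define the \emph{nodes} and the \emph{weights} by
\begin{equation*}
  U_\psi=\alpha_\psi-\beta+2\pi\Z,\qquad
  W_\psi(u)=\int_0^1G_\psi(x)\e^{\iu ux}\dd x\quad(u\in U_\psi).
\end{equation*}

\begin{prp}
  \label{formula}
  The weights are real and absolutely summable, their total sum is $C$, and
  \begin{equation}
    \label{series}
    G_\psi(x)=\sum_{u\in U_\psi}W_\psi(u)\e^{-\iu ux}\quad(0\le x\le1).
  \end{equation}
  Every real trigonometric sum $T$ satisfies
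  \begin{equation}
    \label{quad}
    \Re\bigl(\e^{\iu\ph}T(\iu t)\bigr)
    =\sum_\psi\sum_{u\in U_\psi}W_\psi(u)
    \Re\bigl(\e^{\iu\psi}T(u+\iu s)\bigr).
  \end{equation}
\end{prp}

\begin{proof}
  Let $u\in U_\psi$. By~\eqref{sym}, the smooth function
  $G_\psi(x)\e^{\iu ux}$ takes conjugate values at $x$ and $1-x$, so that
  $W_\psi(u)$ is real. By~\eqref{zero}, it takes the same value at $0$ and $1$.
  Its Fourier series on $[0,1]$ therefore converges absolutely to it: this
  is~\eqref{series}. The sum of the weights is
  $G_{\psi_1}(0)+G_{\psi_2}(0)=C$.

  By~\eqref{id} and~\eqref{series},
  \begin{equation*}
    \cosh(xt+\iu\ph)=\sum_\psi\sum_{u\in U_\psi}
    W_\psi(u)\e^{-\iu ux}\cosh(xs+\iu\psi)
  \end{equation*}
  for $x\in[0,1]$, and by conjugation for $x\in[-1,0]$. This
  yields~\eqref{quad}, because the sum~\eqref{sum} satisfies
  $\Re\bigl(\e^{\iu\gamma}T(u+\iu v)\bigr)
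  =\sum_xc_x\e^{-\iu ux}\cosh(xv+\iu\gamma)$ for all real $\gamma$, $u$ and
  $v$.
\end{proof}

\section{The sign of the weights}
\label{sec:sign}

In this section $\delta$ is larger than a suitable absolute constant. The
constants implied by $O(\cdot)$ are absolute: they depend neither on $s$ nor on
$\ph$. We shall use the submultiplicative norm
\begin{equation*}
  \norm g=\max_{[0,1/2]}\abs g+\max_{[0,1/2]}\abs{g'}
  +\int_0^{1/2}\abs{g''(x)}\dd x.
\end{equation*}
The main term of $G_\psi$ is given by the function
\begin{equation}
  \label{m}
  m(y)=\frac{\cosh yt}{\cosh ys}=\cosh y\delta+\tanh ys\,\sinh y\delta.
\end{equation}

\begin{lem}
  \label{rest}
  Let $\varrho(x)=2G_\psi(x)-m(1-x)$. Then
  $\norm\varrho=O(\delta^2\e^{\delta/2})$, and $\varrho(x)=O(\e^{x\delta})$ for
  $0\le x\le1/2$.
\end{lem}

\begin{proof}
  Consider the following functions of $x$, where $y=1-x$:
  \begin{equation*}
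    a=\tanh xs,\qquad b=\tanh s-\tanh ys,\qquad
    \kappa=(\cosh s\,\cosh xs\,\cosh ys)^{-1}.
  \end{equation*}
  We have
  \begin{align*}
    \frac{\cosh(xt+\iu\ph)}{\cosh xs}
    &=\cos\ph\,(\cosh x\delta+a\sinh x\delta)
    +\iu\sin\ph\,(a\cosh x\delta+\sinh x\delta),\\
    \frac{\cosh(xs-\iu\psi)}{\cosh xs}&=\cos\psi-\iu a\sin\psi,\\
    m(y)&=C(\cosh x\delta-\tanh t\,\sinh x\delta)-b\sinh y\delta.
  \end{align*}
  Let us insert these in~\eqref{N}. As $\sin\ph=C\sin\psi$, the two terms in
  $a\cosh x\delta$ cancel, and $\kappa N_\psi=m(y)\cos\psi+L$ with
  \begin{multline*}
    L=\cos\ph\,(\cosh x\delta+a\sinh x\delta)
    +\iu\sin\ph\,(1+a\tanh t)\sinh x\delta\\
    +\iu\sin\psi\,\bigl(ab\sinh y\delta
    +\kappa\sinh(x\delta+\iu\ph+\iu\psi)\bigr).
  \end{multline*}
  As $\kappa D=1-\kappa\sin^2\psi$, it follows that
  \begin{equation}
    \label{rho}
    \varrho=\frac{L/\cos\psi+m(y)\kappa\sin^2\psi}{1-\kappa\sin^2\psi}.
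  \end{equation}
  The functions $a$, $b$ and $\kappa$ lie between $0$ and $1$. Furthermore
  $m(y)\le\e^{y\delta}$ and $\abs{\sin\psi}\le2\e^{-\delta}$. This gives the
  pointwise estimate.

  Let $0\le x\le1/2$ and $j\in\{0,1,2\}$. The derivative of order $j$ of $a$ is
  $O((1+s)^j)$, and those of $b$ and $\kappa$ are $O((1+s)^j\e^{-s})$. Hence
  $\norm b$, $\norm{ab}$ and $\norm\kappa$ are $O(1)$. The derivative of $xa$
  is $f'(xs)$ with $f(v)=v\tanh v$, and $f'$ is bounded and of bounded
  variation on $[0,\infty)$. Hence $\norm{xa}=O(1)$ as well. We also have
  \begin{equation*}
    \norm{\cosh x\delta}+\norm{\sinh x\delta}=O(\delta\e^{\delta/2}),\qquad
    \norm{\cosh y\delta}+\norm{\sinh y\delta}=O(\delta\e^\delta),
  \end{equation*}
  and, as $x^{-1}\sinh x\delta=\int_0^\delta\cosh xv\dd v$,
  \begin{equation*}
    \norm{a\sinh x\delta}\le\norm{xa}\,\norm{x^{-1}\sinh x\delta}
    =O(\delta^2\e^{\delta/2}).
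  \end{equation*}
  Therefore $\norm L=O(\delta^2\e^{\delta/2})$,
  $\norm{m(y)}=O(\delta\e^\delta)$ and
  $\norm{\kappa\sin^2\psi}=O(\e^{-2\delta})$. It remains to expand the inverse
  of the denominator of~\eqref{rho} in a geometric series.
\end{proof}

\begin{prp}
  \label{positive}
  There is an absolute constant $\delta_0$ such that all weights $W_\psi(u)$
  are positive if $\delta\ge\delta_0$.
\end{prp}

\begin{proof}
  Write $G=G_\psi$ and let $u\in U_\psi$. Two integrations by parts give
  \begin{equation*}
    (u^2+\delta^2)W_\psi(u)=\Bigl[(G'-\iu uG)\e^{\iu ux}\Bigr]_0^1
    +\int_0^1(\delta^2G-G'')\e^{\iu ux}\dd x.
  \end{equation*}
  By~\eqref{sym} and~\eqref{zero}, $G(1)\e^{\iu u}=G(0)$,
  $G'(1)\e^{\iu u}=-\overline{G'(0)}$, and $\abs{G''-\delta^2G}$ is symmetric
  about $1/2$. With Lemma~\ref{rest}, this yields
  \begin{align*}
    (u^2+\delta^2)W_\psi(u)
    &\ge-2\Re G'(0)-2\int_0^{1/2}\abs{G''-\delta^2G}\dd x\\
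    &\ge m'(1)-\int_{1/2}^1\abs{m''-\delta^2m}\dd y
    -O(\delta^4\e^{\delta/2}).
  \end{align*}
  On the one hand,
  \begin{equation*}
    m'(1)=C(t\tanh t-s\tanh s)\ge C\delta\tanh t\ge\delta\sinh\delta.
  \end{equation*}
  On the other hand, the first two derivatives of $y\mapsto\tanh ys$ are $O(1)$
  on $[1/2,1]$. By~\eqref{m}, $m''-\delta^2m=O(\delta\e^{y\delta})$ on this
  interval, and the last integral is $O(\e^\delta)$. Thus
  $(u^2+\delta^2)W_\psi(u)\ge\delta\sinh\delta-O(\e^\delta)$, which is positive
  for large $\delta$.
\end{proof}

\section{Growth from a circle inside the zero-free disc}
\label{sec:inside}

\begin{proof}[Proof of Theorem~\ref{strip}]
  A real translate of $T$ is a real trigonometric sum, so that it suffices to
  bound $\abs{T(\iu t)}$. Choose $\ph$ with $\e^{\iu\ph}T(\iu t)\ge0$ and
  apply~\eqref{quad}: the weights are positive and their sum is $C$.
\end{proof}

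Let us associate with a polynomial $P=\sum_{k=0}^na_kz^k$ the entire function
\begin{equation*}
  \widetilde P(z)=\e^{\iu z}P(\e^{-2\iu z/n})
  =\sum_{k=0}^na_k\e^{-\iu(2k/n-1)z}.
\end{equation*}
Then $\widetilde{P^*}(z)$ is the conjugate of $\widetilde P(\bar z)$, so that
$\widetilde P$ is a real trigonometric sum if $P^*=P$. Furthermore
\begin{equation}
  \label{dict}
  \frac{\sup_{u\in\R}\abs{\widetilde P(u+\iu v)}}{\cosh v}
  =\frac{2M(P,\rho)}{1+\rho^n}\quad\text{if }v=\frac n2\log\rho.
\end{equation}
The reduction to the case $P^*=P$ that follows is a classical device (see
\cite{rs02}).

\begin{proof}[Proof of Theorem~\ref{inside}]
  Let $A=2\delta_0$, let $P\in\Pn$ and let $\abs{z_0}=R$. Choose $\lambda$ with
  $\abs\lambda=1$ such that $Q=\lambda P+\bar\lambda P^*$ satisfies
  $\abs{Q(z_0)}=\abs{P(z_0)}+\abs{P^*(z_0)}$. Then $Q^*=Q$. As $r\le1<R$,
  \eqref{star} gives
  \begin{equation*}
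    2\abs{P(z_0)}\le M(Q,R),\qquad M(Q,r)\le2M(P,r).
  \end{equation*}
  Let $s=-(n/2)\log r$ and $t=(n/2)\log R$, so that $s\ge0$ and
  $t-s\ge\delta_0$. The modulus of $\widetilde Q$ has the same supremum on the
  lines $\Im z=s$ and $\Im z=-s$. Theorem~\ref{strip} and~\eqref{dict}
  therefore yield $M(Q,R)/(1+R^n)\le M(Q,r)/(1+r^n)$.
\end{proof}

\begin{rem}
  By Theorem~\ref{false} and this proof, Theorem~\ref{strip} is false for
  $\delta_0=0$.
\end{rem}

\section{Almost extremal polynomials}
\label{sec:almost}

If $r>1$, the reduction above is not available, because $\abs{P^*}\ge\abs P$ on
both circles. In this section and the next, we fix $r>1$ and $R>r^2$, and we
let
\begin{equation*}
  q=r^2/R<1.
\end{equation*}
The degree $n$ tends to infinity through an arbitrary infinite set. The
constants implied by $O(\cdot)$ may depend on $r$ and $R$.

\begin{prp}
  \label{almost}
  Suppose given for each $n$ a polynomial $P=\sum_{k=0}^na_kz^k$ in $\Pn$ with
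  $M(P,r)=1+r^n$ and $P(R)\ge R^n$. Then
  \begin{equation*}
    a_n\to1,\qquad\abs{a_0}\to1,\qquad\sum_{0<k<n}\abs{a_k}\to0.
  \end{equation*}
\end{prp}

\begin{proof}
  Let $\xi=r/R$. The polynomial
  \begin{equation*}
    H(z)=1+r^n-z^nP(r/z)=1+r^n-\sum_{k=0}^na_kr^kz^{n-k}
  \end{equation*}
  has nonnegative real part in the closed unit disc, and $0\le H(\xi)\le1$. By
  Harnack's inequality, $\Re H(0)=O(1)$. The other coefficients of $H$ have
  modulus at most $2\Re H(0)$, and hence $H(0)=H(\xi)+O(1)$ is bounded too.
  Thus
  \begin{equation}
    \label{dom}
    a_n=1+O(r^{-n}),\qquad a_k=O(r^{-k})\quad(0\le k<n).
  \end{equation}
  We may pass to a subsequence along which each $a_k$ tends to a limit $g_k$.
  By~\eqref{dom} and dominated convergence, it suffices to show that
  $g(z)=\sum g_kz^k$, which is analytic for $\abs z<r$, is a unimodular
  constant. In the open unit disc, $P\to g$ and $P^*\to1$ by~\eqref{dom}.
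  Therefore $\abs{g(q)}\ge1$ by~\eqref{star}.

  By the Fej\'er--Riesz theorem, $\Re H=\abs F^2$ on the unit circle for a
  polynomial $F$ of degree at most $n$. As $\Re H(0)$ is bounded, we may suppose
  that $F$ and $F^*$ converge weakly in the Hardy space $H^2$ to functions
  $F_1$ and $F_2$. On the circle $FF^*=z^n\Re H$, so that the coefficient of
  $z^k$ in $FF^*$ is $-\overline{a_k}r^k/2$ for $k<n$. In the limit,
  \begin{equation}
    \label{FF}
    2F_1(z)F_2(z)=-\overline{g(r\bar z)}\quad(\abs z<1).
  \end{equation}
  Let $\mu$ be the harmonic measure of the unit disc at $\xi$. Then
  $\int\abs F^2\dd\mu=H(\xi)\le1$. Weak convergence and the Riemann--Lebesgue
  lemma give
  \begin{equation*}
    0\le\int\abs{F-F_1-z^n\overline{F_2}}^2\dd\mu
    =\int\bigl(\abs F^2-\abs{F_1}^2-\abs{F_2}^2\bigr)\dd\mu+o(1).
  \end{equation*}
  As $r\xi=q$, we obtain
  \begin{equation*}
    1\ge\int\bigl(\abs{F_1}^2+\abs{F_2}^2\bigr)\dd\mu
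    \ge\abs{F_1(\xi)}^2+\abs{F_2(\xi)}^2\ge\abs{g(q)}\ge1.
  \end{equation*}
  Equality holds throughout. As $F_j(\xi)=\int F_j\dd\mu$, the functions $F_1$
  and $F_2$ are constant. By~\eqref{FF}, $g$ is constant, and $\abs g=1$.
\end{proof}

\section{Growth from a circle outside the zero-free disc}
\label{sec:outside}

Let $s=(n/2)\log r$ and $t=(n/2)\log R$, and let us keep the notation of
Section~\ref{sec:formula}; the angle $\ph$ may depend on $n$. Then $s$ and
$\delta$ tend to infinity, and
\begin{equation}
  \label{q}
  \e^{x_j(\delta-s)}=\e^{\delta-s}q^j\quad\text{for }x_j=1-2j/n.
\end{equation}
For a linear combination $E$ of the functions $\e^{-\iu x_jz}$ with
$0\le j\le n$, let
\begin{equation*}
  \Delta(E)=\Re\bigl(\e^{\iu\ph}E(\iu t)\bigr)
  -\sum_\psi\sum_{u\in U_\psi}W_\psi(u)\Re\bigl(\e^{\iu\psi}E(u+\iu s)\bigr).
\end{equation*}
This real-linear form vanishes on real trigonometric sums by~\eqref{quad}. Let
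us compute it on their imaginary multiples.

\begin{lem}
  \label{defect}
  Let $S=\sum_{j=0}^n\sigma_j\e^{-\iu x_jz}$ be a real trigonometric sum. Then
  \begin{equation*}
    \Delta(\iu S)=2\e^{\delta-s}
    \Re\sideset{}{'}\sum_{0\le j\le n/2}\iu\sigma_j\lambda_jq^j,
  \end{equation*}
  where the numbers $\lambda_j$ do not depend on $S$, are bounded uniformly in
  $j$ and $n$, and satisfy $\lambda_j=\e^{\iu\ph}+o(1)$ for each fixed $j$.
\end{lem}

\begin{proof}
  For real $\gamma$, $u$ and $v$, we have
  \begin{equation*}
    \Re\bigl(\iu\e^{\iu\gamma}S(u+\iu v)\bigr)
    =\sum_{j=0}^n\iu\sigma_j\e^{-\iu ux_j}\sinh(x_jv+\iu\gamma),
  \end{equation*}
  and the terms of indices $j$ and $n-j$ are conjugate. By~\eqref{series},
  $\Delta(\iu S)=2\Re\sum'_{j\le n/2}\iu\sigma_j\Lambda(x_j)$ with
  \begin{align*}
    \Lambda(x)&=\sinh(xt+\iu\ph)-\sum_\psi G_\psi(x)\sinh(xs+\iu\psi)\\
    &=\e^{-xs}\sum_\psi\e^{-\iu\psi}G_\psi(x)-\e^{-xt-\iu\ph},
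  \end{align*}
  where the second equality follows from~\eqref{id}. In view of~\eqref{q}, we
  let $\lambda_j=\e^{-x_j(\delta-s)}\Lambda(x_j)$.

  We have $\e^{-\iu\psi_1}+\e^{-\iu\psi_2}=-2\iu\sin\psi_1=O(\e^{-\delta})$. If
  $0\le x\le1/2$, Lemma~\ref{rest} therefore gives
  $\sum_\psi\e^{-\iu\psi}G_\psi(x)=O(\e^{x\delta})$. If $1/2\le x\le1$, the
  same lemma and~\eqref{sym} give
  \begin{equation*}
    \sum_\psi\e^{-\iu\psi}G_\psi(x)
    =\frac{m(x)}2\sum_\psi\e^{\iu(\beta-\alpha_\psi-\psi)}
    +O(\e^{(1-x)\delta}),
  \end{equation*}
  which is again $O(\e^{x\delta})$. Hence the $\lambda_j$ are bounded. If $j$
  is fixed and $x=x_j$, the last error term is $O(1)$ and
  $m(x)=\e^{x\delta}(1+o(1))$. Moreover $\e^{\iu\beta}=\e^{\iu\ph}+o(1)$,
  $\e^{\iu\alpha_\psi}=\e^{\iu\psi}+o(1)$ and $\e^{2\iu\psi}=1+o(1)$. Thus
  $\lambda_j=\e^{\iu\ph}+o(1)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{outside}\,$(b)$]
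  Suppose that~\eqref{aziz} is false for infinitely many $n$. After a rotation
  and a multiplication by a constant, we get for these $n$ a polynomial
  $P=\sum a_kz^k\in\Pn$ with
  \begin{equation*}
    M(P,r)=1+r^n,\qquad P(R)>1+R^n.
  \end{equation*}
  Proposition~\ref{almost} applies. For large $n$, choose $\ph$ such that
  $\e^{-2\iu\ph}a_0a_n>0$ and let $E=\e^{-\iu\ph}\widetilde P/2$. Then
  $\abs E\le\cosh s$ on the line $\Im z=s$, whereas
  $\e^{\iu\ph}E(\iu t)>\cosh t$. The weights are positive and their sum is $C$,
  so that
  \begin{equation}
    \label{pos}
    \Delta(E)>0.
  \end{equation}

  Write $E=T+\iu S$ with real trigonometric sums $T$ and $S$, so that
  $T-\iu S=\e^{\iu\ph}\widetilde{P^*}/2$. Let
  $T=\sum_{j=0}^n\tau_j\e^{-\iu x_jz}$. By Proposition~\ref{almost} and the
  choice of $\ph$,
  \begin{equation}
    \label{tau}
    \tau_0=\overline{\tau_n}=\tfrac12\e^{-\iu\ph}+o(1),\qquad
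    \sum_{0<j<n}\abs{\tau_j}=o(1).
  \end{equation}
  In particular $T(z)=\cos(z+\ph)+o(1)$ uniformly on the real line. Hence $T$
  has $n$ distinct real zeros $z_1,\dots,z_n$ modulo $n\pi$. They are simple
  and there are no others, because $\e^{-\iu z}T(z)$ is a polynomial of degree
  $n$ in $\e^{-2\iu z/n}$. The quotient $S/T$ is a rational function of
  $\e^{-2\iu z/n}$ that is real on the real line and bounded as
  $\Im z\to\pm\infty$. Therefore
  \begin{equation*}
    \frac{S(z)}{T(z)}=p_0+\sum_{l=1}^np_l\cot\frac{z_l-z}n
  \end{equation*}
  with real numbers $p_0,\dots,p_n$. As $\Im z\to+\infty$, each cotangent tends
  to $\iu$, and $S/T$ tends to
  $\iu(\abs{a_0}-\abs{a_n})/(\abs{a_0}+\abs{a_n})$ by the choice of $\ph$. Thus
  $p_0=0$. By~\eqref{star}, $\abs{T+\iu S}\le\abs{T-\iu S}$ in the upper
  half-plane, that is, $\Im(S/T)\ge0$ there. Letting $z$ tend to $z_l$, we get
  $p_l\ge0$. Consequently
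  \begin{equation}
    \label{dec}
    \Delta(E)=\sum_{l=1}^np_l\,\Delta(\iu S_l)\quad\text{with }p_l\ge0
    \text{ and }S_l(z)=T(z)\cot\frac{z_l-z}n.
  \end{equation}

  Each $S_l$ is a real trigonometric sum
  $\sum_{j=0}^n\sigma_j\e^{-\iu x_jz}$. Let $\omega=\e^{-2\iu z_l/n}$. In the
  upper half-plane,
  \begin{equation*}
    \cot\frac{z_l-z}n=\iu\Bigl(1+2\sum_{j\ge1}\omega^j\e^{2\iu jz/n}\Bigr),
  \end{equation*}
  so that $\sigma_j=\iu\bigl(\tau_j+2\sum_{k<j}\tau_k\omega^{j-k}\bigr)$.
  By~\eqref{tau},
  \begin{equation*}
    \sigma_0=\tfrac12\iu\e^{-\iu\ph}+o(1),\qquad
    \sigma_j=\iu\e^{-\iu\ph}\omega^j+o(1)\quad(1\le j\le n/2),
  \end{equation*}
  uniformly in $j$ and $l$. Lemma~\ref{defect} and dominated convergence yield
  \begin{equation*}
    \e^{s-\delta}\Delta(\iu S_l)=-\Re\frac{1+q\omega}{1-q\omega}+o(1)
    \le-\frac{1-q}{1+q}+o(1)
  \end{equation*}
  uniformly in $l$. For large $n$, \eqref{dec} then gives $\Delta(E)\le0$,
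  which contradicts~\eqref{pos}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{all}]
  If $r>1$, this is Theorem~\ref{outside}. Let $r\le1$, so that $R>r^2$. If
  $rR>1$, Theorem~\ref{inside} applies for large $n$. If $rR=1$, the constants
  in~\eqref{known} and~\eqref{aziz} are both equal to $R^n$. If $rR<1$, then
  $\abs{\log R}<\abs{\log r}$. For $n\ge2$, the quotient
  \begin{equation*}
    \frac{(1+\rho)^n}{1+\rho^n}=\frac{2^{n-1}\cosh^nv}{\cosh nv},
    \quad\text{where }v=\tfrac12\log\rho,
  \end{equation*}
  decreases strictly with $\abs v$. Hence $(1+z)^n$ violates~\eqref{aziz}.
\end{proof}

\noindent\textit{Keywords.} Maximum modulus, polynomial with restricted zeros,
Ankeny--Rivlin inequality, Aziz's conjecture, extremal problem, interpolation
formula.
\medskip

\noindent 2020 \textit{Mathematics Subject Classification.} Primary 30A10,
30C10; Secondary 41A17, 42A05.

\end{document}
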